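\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\braket}[2]{\langle #1|#2\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}

\title{Which Worlds Survive: \\ The Born Rule Without a Tuned Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{quote}
Hanson proposed that interference from large worlds mangles small ones, and argued that counting the unmangled worlds gives the Born rule if a cutoff in world size lies near the median of the measure. I show that no such placement is needed. Because interference amplitudes are complex, the fraction of small worlds that escape mangling goes as the area of a disc, and so as the squared amplitude. Given a generic background of other worlds, unmangled world counts obey the Born rule whenever the cutoff lies well above the typical world size and well below the total size, whatever the pattern and rate of branching. In a finite closed system with random unitary evolution, I derive the rule with no background or cutoff assumed. If mangling is irreversible, the rule holds for the count of all worlds that ever live, provided the outcomes share a common splitting law.
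\end{quote}

\section{INTRODUCTION}

In the many worlds interpretation$^{(1)}$ the state vector evolves linearly at all times, and a measurement leaves one world for each outcome. If those worlds are counted equally, most of them see frequencies that disagree with the Born rule$^{(2)}$.

Hanson$^{(3)}$ suggested that inexact decoherence might repair the count. When the off-diagonal terms acting on a small world outweigh its own diagonal term, that world is ``mangled,'' and its observers should not be counted. He argued that the remaining worlds follow the Born rule if world sizes are lognormal, with a large standard deviation $\sigma$ in log size, and if mangling acts as a cutoff whose log distance from the median of the measure is much less than $\sigma^2$. The cutoff and its position were conjectured. The position is a strong requirement, since the median falls exponentially in time and the cutoff must fall with it. Hanson also found that the rule fails when outcomes lead to different rates of decoherence events. His later model of irreversible mangling$^{(4)}$ again places the cutoff by hand.

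Several authors have gone further. Buniy, Hsu, and Zee$^{(5)}$ remove small worlds by making state space discrete. Weidner$^{(6)}$ derives the Born rule in branching models whose threshold is set by a self-consistency condition, but he adds truncation to the Schr\"odinger equation as a new law. Saunders$^{(7)}$ counts branches that are defined to have equal amplitude. Mandolesi$^{(8)}$ proposes to discard histories that suffer too much interference from all the others, a criterion close to the one used below. Strasberg, Schindler, Wang, and Winter$^{(9,10)}$ find numerically, in a random matrix model, that long histories with non-Born frequencies recohere while the others do not. I know of no earlier proof that an interference criterion, applied under exactly linear evolution, leaves world counts in Born proportions.

This paper gives such a proof. It rests on two ideas.

The first is that the fraction of worlds of a given size that escape mangling can be calculated. A world escapes when the interference it receives, a complex number, falls in a disc whose radius is proportional to the world's amplitude. For a small world this is rare, and happens in proportion to the area of the disc. But small worlds are so numerous that these rare survivors, which a sharp cutoff omits, dominate the count. Theorem~1 turns this into a Born rule with an explicit error bound, for any orthogonal family of worlds in a generic background. Theorem~2, the main result, proves the rule in a closed system whose worlds supply all of the interference themselves.

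The geometry here has been noticed before. Wiener and Siegel$^{(11)}$ obtained Born probabilities in a hidden variable theory by comparing amplitudes with complex Gaussian variables, and Mandolesi$^{(12)}$ has tied the Born exponent to areas in complex lines, given a postulated continuum of worlds. Below there are finitely many worlds and no hidden variables.

The second idea concerns irreversible mangling. A cutoff that stays fixed is eventually overtaken by the falling median. Almost all the worlds that ever live do so at about that time, and counting them again gives the Born rule (Theorem~3).

I keep two of Hanson's premises, that mangled worlds do not count and that the others count equally. I do not use his conjectures on the decay of coherence, on lognormal sizes, or on the position of the cutoff. The sections below define mangling, find the shape of the transition, and prove the first two theorems. I then turn to whether mangling must be global, whether it can be irreversible, and what happens when decoherence rates vary.

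\section{INEXACT DECOHERENCE}

Describe worlds as histories$^{(13,14)}$. A state $\Psi_0$ evolves by unitaries $U_1,\dots,U_n$. After each step, every world is split by a complete set of orthogonal projections, which may depend on that world's past. The world with history $x=(x_1,\dots,x_n)$ then has the vector
\begin{equation}
\psi_x=P_{x_n}U_n\cdots P_{x_1}U_1\Psi_0 ,
\end{equation}
and these vectors sum to the total state $\Psi=U_n\cdots U_1\Psi_0$. Call $m_x=\|\psi_x\|^2$ the size, or measure, of the world, and let $u_x=\psi_x/\sqrt{m_x}$. The diagonal and off-diagonal terms are $\rho_{xy}=\braket{\psi_x}{\psi_y}$.

The amplitude of $\Psi$ along $u_x$ has two parts. World $x$ contributes $\sqrt{m_x}$, and everything else contributes the interference amplitude
\begin{equation}
\xi_x=\braket{u_x}{\Psi-\psi_x}.
\end{equation}

\begin{definition}
Fix a tolerance $0<\kappa\le1$. World $x$ is unmangled if $|\xi_x|\le\kappa\sqrt{m_x}$, that is, if $|\sum_{y\ne x}\rho_{xy}|\le\kappa\rho_{xx}$.
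\end{definition}

This is Hanson's comparison of coherence $\epsilon$ with relative amplitude $\delta$, taking the large world to be the rest of the state. Indeed $\epsilon=|\xi_x|/\|\Psi-\psi_x\|$ and $\delta=\sqrt{m_x}/\|\Psi-\psi_x\|$, so the condition reads $\epsilon\le\kappa\delta$. It is unchanged by unitary evolution between splittings.

One could combine the off-diagonal terms in other ways. This way is singled out by asking whether world $x$ has a record that the other worlds do not swamp.

\begin{lemma}
World $x$ is unmangled if and only if some orthogonal projection $R$ satisfies $R\psi_x=\psi_x$ and $\|R(\Psi-\psi_x)\|\le\kappa\|\psi_x\|$.
\end{lemma}

\begin{proof}
Given such an $R$, we have $|\xi_x|=|\braket{u_x}{R(\Psi-\psi_x)}|\le\kappa\sqrt{m_x}$. For the converse, let $R$ project on $u_x$.
\end{proof}

\section{THE SHAPE OF THE TRANSITION}

Suppose that an experiment, together with any later decoherence events, splits one initial world of size $w$ into a finite set $X$ of mutually orthogonal worlds. Write
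\begin{equation}
\Psi=\sum_{x\in X}\psi_x+\Phi ,
\end{equation}
where $\Phi$ is the sum of all the worlds that do not descend from this initial world. Inexact decoherence means that $\Phi$ is not quite orthogonal to the $\psi_x$.

Call $\Phi$ a \emph{generic background of strength} $c$ if its components in an orthonormal basis are independent, each with density $e^{-|z|^2/c}/\pi c$ on the complex plane. The same then holds in every orthonormal basis. In a large dimension $D$, this describes a vector of squared norm close to $cD$ whose direction is unrelated to the worlds in $X$. Section~5 does without this assumption.

The amplitudes $\xi_x=\braket{u_x}{\Phi}$ are now independent, with that same density. Integrating it over a disc of radius $\kappa\sqrt m$ shows that a world of size $m$ is unmangled with probability
\begin{equation}
\gamma(m)=1-e^{-m/m_c},\qquad m_c=c/\kappa^2 . \label{gamma}
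\end{equation}
This is the unmangled-fraction function that Hanson left unspecified. It goes from nearly zero to nearly one around the cutoff $m_c$, as he expected. Below the cutoff, however, it is close to $m/m_c$. A collection of small worlds of total size $M$ therefore holds about $M/m_c$ survivors, however that total is divided up.

The exponent comes from the two real dimensions of the complex plane. Any interference density that is continuous and positive at zero gives $\gamma(m)\propto m$ as $m\to0$. Real amplitudes would give $m^{1/2}$, and quaternionic amplitudes $m^2$.

\section{OBSERVED FREQUENCIES}

For any set of worlds $S\subseteq X$, let $N(S)$ be the number of unmangled worlds in $S$, and let $\mu(S)=\sum_{x\in S}m_x/w$ be its Born weight. Define
\begin{equation}
\lambda=\frac{w}{m_c},\qquad
\beta=\sum_{x\in X}\frac{m_x}{w}\,\min\Big(1,\frac{m_x}{2m_c}\Big).
\end{equation}
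Thus $\lambda$ is large when the initial world is well above the cutoff, and $\beta$ is small when most of its measure has passed into worlds well below the cutoff.

\begin{theorem}
For any finite orthogonal family of worlds in a generic background, any fixed $S\subseteq X$, and any $0<y\le1$,
\begin{equation}
\Pr\Big(\Big|\frac{N(S)}{\lambda}-\mu(S)\Big|>\beta+y\Big)\le2e^{-\lambda y^2/3}.
\end{equation}
If $\beta+y\le1/2$, the fraction $N(S)/N(X)$ is within $4(\beta+y)$ of $\mu(S)$, except with probability at most $4e^{-\lambda y^2/3}$.
\end{theorem}

\begin{proof}
For $a\ge0$ we have $0\le a-(1-e^{-a})\le a\min(1,a/2)$. Put $a=m_x/m_c$ and sum over $S$. By equation~\ref{gamma},
\begin{equation}
0\le\lambda\mu(S)-\E N(S)\le\lambda\beta . \label{mean}
\end{equation}
The count $N(S)$ is a sum of independent indicators, with variance at most $\lambda$. By Bernstein's inequality$^{(15)}$, it differs from its mean by more than $\lambda y$ with probability at most $2\exp[-\lambda^2y^2/(2\lambda+2\lambda y/3)]\le2e^{-\lambda y^2/3}$. This proves the first claim. When the bound holds for both $S$ and $X$, we have $|N(S)-\mu(S)N(X)|\le2\lambda(\beta+y)$ and $N(X)\ge\lambda/2$, which proves the second.
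\end{proof}

The set $S$ can specify one outcome, a frequency, or any feature of the whole history. No events need go uncounted, and none need be independent.

The probability in the theorem ranges over backgrounds, and serves only to say that the exceptional ones are few. Each single background gives a definite count. Any other law for $\Phi$ whose density is at most $M$ times the Gaussian one multiplies the exceptional probability by at most $M$.

For example, take Hanson's case of $100$ counted and $10^4$ uncounted binary events with $p=.7$. Weighted by measure, $\log(m_x/w)$ has mean about $-6170$. He found that a cutoff between $-6384$ and $-5956$ in log size keeps the dominant frequency in $[.65,.75]$. A sharp cutoff at $-5000$ would instead select frequencies near $.84$.

Now let $\log(m_c/w)$ be anywhere from $-5800$ to $-50$. By Hoeffding's inequality$^{(15)}$, the worlds with $\log(m_x/w)>-5820$ have Born weight at most
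\[
\exp\Big(-\frac{2\cdot349^2}{10100\,\log^2(7/3)}\Big)<e^{-33}.
\]
Hence $\beta<e^{-20}$, while $\lambda\ge e^{50}$. Taking $y=e^{-20}$, the fraction of unmangled worlds in any given set is within $2\times10^{-8}$ of its Born weight, except with probability below $e^{-7000}$.

A cutoff near the median measure is a borderline case. If a fraction $h$ of the measure lies below $m_c$, then equations~\ref{gamma} and~\ref{mean} give $\E N(S)/\E N(X)\le\mu(S)/[(1-e^{-1})h]$. So at $h=1/2$, results of small Born weight are already rare in the expected count.

\section{WORLDS COLLIDING IN A CLOSED SYSTEM}

We can also let the dynamics produce the interference. Consider a closed system of dimension $D$, whose unit state vector has been split by an experiment into $K$ orthogonal worlds,
\[
\Psi_0=\phi_1+\dots+\phi_K,\qquad 0<w_k=\|\phi_k\|^2\le\bar w\le1/2 .
\]
The sizes $w_k$ are otherwise arbitrary, and need have no relation to the dimensions of any subspaces. We will want $\bar w$ small, as it is when $k$ lists the results of many trials, or of one trial and some ordinary decoherence events.

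Model the later evolution as strongly chaotic, by drawing $U_1,\dots,U_n$ independently from the invariant (Haar) measure on unitaries. The same $U_t$ acts on all worlds. The projections that split a world may depend on $k$ and on its later history in any way fixed in advance. They may consist of the identity alone, so different worlds can split at different rates. I require that each projection have rank at least $p_*D$, for a constant $0<p_*\le1/2$.

For a complete history $x$ that starts with $k$, let $F_x$ be the product of the fractions $(\mathrm{rank}\,P)/D$ along it, and let $\mu(x)=w_kF_x$. These numbers sum to one. As before, $N(S)$ counts the unmangled worlds in a set $S$ of complete histories.

\begin{theorem}
There are constants $A$ and $D_0$, depending only on $p_*$, with the following property. Suppose $D\ge D_0$, $n\le D^{1/4}$, $K\le\kappa^2D$, and $F_x\le1/D$ for all $x$. Then for every fixed $S$,
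\begin{equation}
\E\,\Big|\frac{N(S)}{\kappa^2D}-\mu(S)\Big|\le
A\Big(\sqrt{\bar w}+\sqrt{\frac{K}{\kappa^2D}}+D^{-1/24}\Big). \label{closed}
\end{equation}
Also, except with probability $e^{-D^{1/3}/400}$, every world has $|m_x/\mu(x)-1|\le AD^{-1/12}$.
\end{theorem}

So when the right side of equation~\ref{closed} is small, nearly every choice of dynamics leaves about $\kappa^2D$ unmangled worlds, and the fraction of them in $S$ is close to the Born weight of $S$. The condition $F_x\le1/D$ holds once each history has split $\log D/|\log(1-p_*)|$ times. The theorem thus covers a range from order $\log D$ splittings up to $D^{1/4}$, over which the median size falls by an enormous factor with no effect on the result.

The proof uses three facts about invariant measures.

\begin{lemma}
Let $U$ be a Haar unitary in dimension $D\ge3$.

(a) For unit vectors $u,u'$ and an operator $B$ of norm at most one,
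\[
\Pr\big(|\braket{Uu}{BUu'}-\braket{u}{u'}\tr B/D|>s\big)\le4e^{-(D-2)s^2/192}.
\]

(b) For any vectors $a,a'$ and a projection $P$ of rank $pD$,
\[
\E|\braket{Ua}{PUa'}|^2\le p^2|\braket{a}{a'}|^2+2p(1-p)\|a\|^2\|a'\|^2/D .
\]

(c) Let $e$ be uniform on the unit sphere of $\mathbb C^d$, with $d\ge3$, and let $a,a'$ be linearly independent. The density $g$ of $\braket{a}{e}$ satisfies
\[
\frac{d-1}{\pi\|a\|^2}\Big(1-\frac{d|z|^2}{\|a\|^2}\Big)\le g(z)\le\frac{d-1}{\pi\|a\|^2}.
\]
The joint density of $\braket{a}{e}$ and $\braket{a'}{e}$ is at most $d^2/[\pi^2(\|a\|^2\|a'\|^2-|\braket{a}{a'}|^2)]$.
\end{lemma}

\begin{proof}
(a) A real function of $U$ that is $L$-Lipschitz in the Hilbert--Schmidt norm exceeds its mean by $t$ with probability at most $e^{-(D-2)t^2/24L^2}$ (reference 16, Theorem 5.17). Apply this with $L=2$ and $t=s/\sqrt2$ to the real and imaginary parts, each with both signs.

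(b) Let $Q=U^\dagger PU$. By invariance, $\E\,Q\otimes Q$ is $\alpha$ times the identity plus $\alpha'$ times the swap. Taking traces with these two operators gives $\alpha D^2+\alpha'D=p^2D^2$ and $\alpha D+\alpha'D^2=pD$. Hence $\alpha'=p(1-p)D/(D^2-1)$ and $\alpha\le p^2$. The mean in question is $\alpha|\braket{a}{a'}|^2+\alpha'\|a\|^2\|a'\|^2$.

(c) One coordinate of $e$ has density $(d-1)(1-|z|^2)^{d-2}/\pi$ on the unit disc. Two have density $(d-1)(d-2)(1-|z|^2-|z'|^2)^{d-3}/\pi^2$ on the unit ball. Rescaling and Bernoulli's inequality give the bounds on $g$. The pair is a linear image of two coordinates, and the real Jacobian is the Gram determinant of $a$ and $a'$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
Constants in $O(\cdot)$ depend only on $p_*$, and $D$ is taken large. Fix $k$, write $\phi=\phi_k$ and $w=w_k$, and consider only histories that start with $k$. Put
\[
W=U_n\cdots U_1,\qquad J_x=\braket{\psi_x}{W\phi},\qquad s_x=\frac{J_x}{\sqrt{wm_x}},\qquad \ell_x=\kappa^2DwF_x ,
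\]
and let $\ell=\sum_x\ell_x=\kappa^2Dw$.

\emph{Step 1: sizes and overlaps.} Let $\tau=D^{-1/3}/p_*$ and $\eta=4D^{-1/12}/p_*$, so that $n\tau\le\eta/4$. At step $t$, list all pairs $(u,P)$ in which $u$ is the unit vector of a descendant of $\phi$ at time $t-1$, and $P$ is one of the projections that will split it. Add to the list the pair $(U_{t-1}\cdots U_1\phi/\sqrt w,\,1)$. These vectors are independent of $U_t$.

Let $G_k$ be the event that at every step, any two entries of the list, equal or not, satisfy
\[
|\braket{PU_tu}{P'U_tu'}-\braket{u}{u'}\tr(PP')/D|\le D^{-1/3}.
\]
Over all $k$ there are at most $Kn(p_*^{-n}+1)^2=e^{O(D^{1/4})}$ such conditions. By Lemma~2(a), all the $G_k$ hold except with probability $e^{-D^{1/3}/400}$.

On $G_k$, a projection of rank $pD$ multiplies a world's size by a factor between $p(1-\tau)$ and $p(1+\tau)$. The modulus $r$ of the normalized overlap of two entries changes to
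\[
r'\le\frac{\theta r+\tau}{1-\tau},\qquad \theta=\frac{\tr(PP')}{D\sqrt{pp'}}\le1 .
\]
Two different histories have $r=0$ just after the step at which they part. For a history and the evolved $\phi$, we start at $r=1$ and have $\theta=\sqrt p$, so the factors $\theta$ multiply to $\sqrt{F_x}\le\tau$. Since $(1-\tau)^{-n}\le2$, on $G_k$ we obtain
\begin{equation}
\Big|\frac{m_x}{wF_x}-1\Big|\le\eta,\qquad |s_x|\le\eta,\qquad |\braket{u_x}{u_y}|\le\eta\quad(x\ne y). \label{good}
\end{equation}
This proves the last claim of the theorem.

\emph{Step 2: interference from close relatives.} Let $J_t$, $m_t$, and $F_t$ be the values of $J$, $m$, and $F$ after $t$ steps of one history. Then $\E m_t=wF_t$. By Lemma~2(b), the ratio $j_t=\E|J_t|^2/(w^2F_t)$ obeys $j_t\le pj_{t-1}+2(1-p)/D$, where $p=F_t/F_{t-1}$. As $j_0=F_0=1$, induction gives $j_t\le F_t+2/D$. Therefore
\begin{equation}
\E\sum_x|J_x|^2\le3w^2/D . \label{relatives}
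\end{equation}

\emph{Step 3: interference from the other worlds.} Replace $U_1$ by $U_1V$, where $V$ is independent of the $U_t$, fixes $\phi$, and is Haar on the complement of $\phi$. This leaves the law of the dynamics unchanged. It also leaves unchanged the vectors $\psi_x$ and $W\phi$, and the event $G_k$. Since $\Psi_0-\phi$ is orthogonal to $\phi$, the final state becomes
\[
\Psi=W\phi+\sqrt{1-w}\;e ,
\]
where, given the $U_t$, the vector $e$ is uniform on the unit sphere of the complement of $W\phi$. That complement has dimension $d=D-1$.

Let $a_x$ be the projection of $u_x$ on the complement. World $x$ is unmangled exactly when $\braket{a_x}{e}$ lies in the disc with center and radius
\[
z_x=\frac{\sqrt{m_x}-\sqrt w\,s_x}{\sqrt{1-w}},\qquad r_x=\frac{\kappa\sqrt{m_x}}{\sqrt{1-w}} .
\]
Condition on values of the $U_t$ in $G_k$. Let $q_x$ be the probability that $x$ is unmangled, and $q_{xy}$ the probability that both $x$ and $y$ are. By equation~\ref{good}, $\|a_x\|^2\ge1-\eta^2$ and $|\braket{a_x}{a_y}|\le\eta+\eta^2$. The upper bounds in Lemma~2(c) then give, for some $\varepsilon=O(\eta+w)$,
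\begin{equation}
q_x\le(1+\varepsilon)\ell_x,\qquad q_{xy}\le(1+\varepsilon)\ell_x\ell_y\quad(x\ne y). \label{upper}
\end{equation}
Every point $z$ of the disc has $|z|^2=O(m_x+w|s_x|^2)$. The lower bound in Lemma~2(c) therefore gives
\[
q_x\ge(1-O(\eta))\ell_x-O(\kappa^2D^2)\,(m_x^2+|J_x|^2).
\]
Because $Dm_x\le2DwF_x\le2w$, we have $\kappa^2D^2m_x^2=O(w)\ell_x$. So by equation~\ref{relatives}, the total shortfall $\Delta=\sum_x\max(\ell_x-q_x,0)$ satisfies
\begin{equation}
\E[\Delta\,1_{G_k}]=O(\eta+w)\,\ell . \label{short}
\end{equation}

\emph{Step 4: counting.} Let $N_k$ count the unmangled histories in $S$ that start with $k$, and let $\ell_S\le\ell$ be the sum of $\ell_x$ over all the histories in $S$ that start with $k$. Condition again on values of the $U_t$ in $G_k$. The mean of $N_k$ is at least $\ell_S-\Delta$, and by equation~\ref{upper} the mean of $N_k^2$ is at most $(1+\varepsilon)(\ell_S+\ell_S^2)$. So the mean of $(N_k-\ell_S)^2$ is at most
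\[
(1+\varepsilon)\ell+\varepsilon\ell^2+2\ell\Delta .
\]
Average over the $U_t$, using equation~\ref{short} and the Cauchy--Schwarz inequality. Outside $G_k$ we have $|N_k-\ell_S|\le p_*^{-n}+D$, which adds less than one to the mean. Hence
\[
\E|N_k-\ell_S|\le O\big(\sqrt\ell+\ell\sqrt{\eta+w}\,\big)+1 .
\]
Now sum over $k$. The $\ell$ sum to $\kappa^2D$, the $\ell_S$ sum to $\kappa^2D\mu(S)$, and both $K$ and the sum of the $\sqrt\ell$ are at most $\sqrt{K\kappa^2D}$. Dividing by $\kappa^2D$ gives equation~\ref{closed}.
\end{proof}

By equation~\ref{good}, the descendants of any one initial world remain pairwise almost decoherent. Mangling in this model is a collective effect, and is distinct from the pairwise recoherence studied in references 9 and 10.

\section{WHY MANGLING MUST BE GLOBAL}

In both theorems, all outcomes face interference of the same strength. Theorem~1 assumes this, and in Theorem~2 it follows from the mixing. Hanson assumed it too, and Mallah$^{(17)}$ has criticized such uniformity. Some condition of this kind is unavoidable. If outcome $k$ faced its own strength $c_k$, then Theorem~1, applied to each outcome, would give counts proportional to $w_k/c_k$. And purely local mangling makes the counts ignore amplitudes altogether.

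\begin{lemma}
Suppose that the descendants of outcome $k$ stay exactly orthogonal to the rest of the state. Then, for fixed dynamics and projections, the number of them that are unmangled does not change when $\phi_k$ is multiplied by a nonzero constant.
\end{lemma}

\begin{proof}
For a descendant $x$, only other descendants contribute to $\xi_x$. So $|\xi_x|$ and $\sqrt{m_x}$ are both multiplied by the modulus of the constant.
\end{proof}

Stable laboratory records are compatible with Theorem~1, so long as the background reaches equally into the subspace of each record. In Theorem~2 the original pointer states are scrambled, and what an unmangled world retains is a record in the formal sense of Lemma~1.

\section{IRREVERSIBLE MANGLING}

So far the test has been applied to completed histories, and an unmangled world may have had mangled ancestors. Suppose now that mangling is permanent. Call a descendant of outcome $k$ \emph{alive} if it and all its ancestors, back to $\phi_k$, are unmangled. With a fixed cutoff every line of descent eventually dies. Let us therefore count every world that is ever alive, once each, and call the total $Z_k$.

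Return to orthogonal worlds in a generic background. Suppose that after the experiment each world splits into $b\ge2$ orthogonal children, with positive fractions $p_1,\dots,p_b$ of its size. The times of these splittings are arbitrary. It is convenient to let splitting continue forever, with the $\xi_v$ having the Gaussian law of Section~3 on every finite part of the tree. We will see that $Z_k$ is almost surely finite.

\begin{theorem}
Suppose that the numbers $\log p_a$ are not all integer multiples of one number. There is a constant $0<C<\infty$, depending only on the $p_a$, such that
\[
\E\,\Big|\frac{Z_k}{w_k/m_c}-C\Big|\to0\qquad\text{as }w_k/m_c\to\infty .
\]
So for a fixed experiment, $Z_k/\sum_jZ_j$ converges in probability to $w_k/\sum_jw_j$ as $m_c\to0$.
\end{theorem}

The proof adapts a renewal argument familiar from branching processes and coding trees$^{(18,19)}$. It uses the following form of the renewal theorem$^{(20)}$. For a random walk with independent, identically distributed, positive, bounded steps, not confined to a lattice, the overshoot above a level converges in distribution as the level grows, and the limit has a density.

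\begin{proof}
Write $Z=Z_k$, $\lambda=w_k/m_c$, $\lambda_v=m_v/m_c$, $p=\min_ap_a$, and $q=\max_ap_a$. Each $g_v=\xi_v/\sqrt c$ is a standard complex Gaussian, and $v$ is unmangled when $|g_v|^2\le\lambda_v$. The children $va$ of $v$ satisfy $g_v=\sum_a\sqrt{p_a}\,g_{va}$. So given all generations up to that of $v$, the variable $g_{va}$ is Gaussian with variance $1-p_a$, and its density is at most $1/[\pi(1-q)]$. Hence
\begin{equation}
\Pr(va\text{ is unmangled}\mid\text{earlier generations})\le\lambda_{va}/(1-q). \label{child}
\end{equation}

Let $Z_v$ be the number of worlds, from $v$ on down, that would be alive if the ancestors of $v$ were ignored. Its law depends only on $\lambda_v$. Its mean $f(\lambda_v)$ is nondecreasing in $\lambda_v$, and is at least $1-e^{-\lambda_v}$.

Fix $L\ge2$ and suppose $\lambda_v\le L$. Let $Y_j$ be the part of $Z_v$ that lies $j$ generations below $v$. Equation~\ref{child} gives $\E Y_{j+1}\le Lq^j\,\E Y_j/(1-q)$. Also $Y_j\le b^j$, so $\E Y_j^2\le b^j\,\E Y_j$. The triangle inequality then gives
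\begin{equation}
(\E Z_v^2)^{1/2}\le B(L)\equiv\sum_{j\ge0}\Big(\frac{bL}{1-q}\Big)^{j/2}q^{j(j-1)/4}=e^{O(\log^2L)} . \label{moment}
\end{equation}
In particular, every $Z_v$ is almost surely finite.

For $\lambda\ge L$, let $T$ be the set of worlds that are the first in their line to have $\lambda_v<L$. Their $\lambda_v$ sum to $\lambda$ and are each at least $pL$, so $|T|\le\lambda/(pL)$. Put $Z'=\sum_{v\in T}Z_v$. The members of $T$ have fewer than $|T|$ ancestors in all, so
\begin{equation}
Z-Z'\le\lambda/(pL). \label{above}
\end{equation}
In the other direction, $Z'-Z$ is at most the sum of $Z_v$ over those $v\in T$ that have a mangled ancestor. By equation~\ref{gamma}, a given $v\in T$ has one with probability at most $\sum_{j\ge0}\exp(-Lq^{-j})=O(e^{-L})$. Equation~\ref{moment} and the Cauchy--Schwarz inequality give
\begin{equation}
\E\max(Z'-Z,0)\le\varepsilon_L\,\lambda/(pL),\qquad \varepsilon_L=O\big(B(L)e^{-L/2}\big), \label{below}
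\end{equation}
and $\varepsilon_L\to0$ as $L\to\infty$.

The $Z_v$ for $v\in T$ depend on components of $\Phi$ in orthogonal subspaces, so they are independent. Thus $Z'/\lambda$ has variance at most $B(L)^2/(pL\lambda)$, which vanishes as $\lambda\to\infty$. Its mean is
\[
\sum_{v\in T}\frac{\lambda_v}{\lambda}\,\frac{f(\lambda_v)}{\lambda_v}=\E\,\frac{f(Le^{-\omega})}{Le^{-\omega}} ,
\]
where $\omega$ is the overshoot above $\log(\lambda/L)$ of a walk that takes the step $-\log p_a$ with probability $p_a$. The function averaged here is bounded for $0<\omega\le-\log p$, and it has at most countably many discontinuities, since $f$ is monotone. By the renewal theorem the mean has a limit $C_L$. Since $(1-e^{-t})/t$ is decreasing, $C_L\ge(1-e^{-L})/L\ge1/(2L)$.

Equations~\ref{above} and~\ref{below} now give
\[
\limsup_{\lambda\to\infty}\E|Z/\lambda-C_L|\le(1+\varepsilon_L)/(pL).
\]
The right side vanishes as $L\to\infty$. So the $C_L$ converge to a finite $C$, and $\E|Z/\lambda-C|\to0$. Finally, equation~\ref{below} gives $C\ge(1/2-\varepsilon_L/p)/L$, which is positive for large $L$.
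\end{proof}

We can also say where the living worlds are. At most $\lambda/(pL)$ of them have $\lambda_v\ge L$. Now take $\theta\le(1-q)/2$, and consider a world that is the first in its line with $\lambda_v<\theta$. Its parent is unmangled with probability at most $\theta/p$, so by equation~\ref{child} it is alive with probability at most $\theta\lambda_v/[p(1-q)]$. From then on, each living world has on average at most half a living child. The expected number of living worlds with $\lambda_v<\theta$ is therefore at most $2\theta\lambda/[p(1-q)]$.

Nearly all living worlds thus lie in a fixed band of sizes around the cutoff, and stopping the tree below that band, so that it fits in finitely many dimensions, changes little. Within the band, fractions of number and of measure agree up to a bounded factor. By the central limit theorem the walk typically crosses the band at generation $(\log\lambda)/H+O(\sqrt{\log\lambda})$, where $H=-\sum_ap_a\log p_a$. In those generations the median of the measure is within $O(\sigma)$ of the cutoff. The coincidence that Hanson conjectured is thus what a typical living world finds, even though the cutoff never moves.

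\section{VARYING DECOHERENCE RATES}

With a common sharp cutoff and a count at one time, an outcome whose worlds split more slowly keeps larger worlds, and can come to hold nearly all the survivors$^{(3)}$. That effect is absent here. In Theorem~1, splitting any world further leaves $\lambda$ and $\mu$ unchanged and cannot increase $\beta$. Faster splitting makes more worlds, but each survives less often, and the two changes cancel. Theorem~2 explicitly allows rates that depend on the history. In Theorem~3 the times of splitting never enter the count.

The same cancellation bears on the objection that world counts depend on an arbitrary choice of graining$^{(21)}$. Once $\beta$ is small, equation~\ref{mean} shows that no orthogonal refinement can move the expected count of any set by more than $\lambda\beta$. The tolerance $\kappa$ likewise scales all counts together.

Irreversible mangling is less forgiving in one respect. If different outcomes lead to permanently different splitting fractions $p_a$, their constants $C$ may differ, and the counts then miss the Born weights by fixed factors.

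\section{CONCLUSION}

Counting unmangled worlds can give the Born rule without a cutoff that tracks the median measure, without lognormal world sizes or equal decoherence rates, and without changing linear evolution. When the test is applied to completed histories, the rule follows from the area of a disc in the complex plane. I have proved this for arbitrary orthogonal worlds in a generic background, and for a closed system that generates its own interference. When mangling is permanent, the rule follows from the additivity of world size and the renewal theorem.

These are theorems about counts in specified models. That observers need a record of the kind in Lemma~1, and that such observers count equally, remain interpretive premises. I have not treated irreversible mangling in the closed system, nor shown that realistic local Hamiltonians spread interference evenly across outcomes. Lemma~3 shows that the approach depends on that last question, which can be studied by calculating the distribution of $\xi_x$ near zero in specific systems.

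\section{REFERENCES}

\noindent
1. H.~Everett, `` `Relative state' formulation of quantum mechanics,'' {\em Rev. Mod. Phys.}, {\bf 29}, 454-462 (1957).

2. A.~Kent, ``Against many-worlds interpretations,'' {\em Int. J. Mod. Phys. A}, {\bf 5}, 1745-1762 (1990).

3. R.~Hanson, ``When worlds collide: Quantum probability from observer selection?'' {\em Found. Phys.}, {\bf 33}, 1129-1150 (2003), quant-ph/0108070.

4. R.~Hanson, ``Drift-diffusion in mangled worlds quantum mechanics,'' {\em Proc. R. Soc. A}, {\bf 462}, 1619-1627 (2006), quant-ph/0303114.

5. R.V.~Buniy, S.D.H.~Hsu, and A.~Zee, ``Discreteness and the origin of probability in quantum mechanics,'' {\em Phys. Lett. B}, {\bf 640}, 219-223 (2006).

6. M.~Weidner, ``The emergence of the Born rule in a branching model with truncation,'' arXiv:2504.06495 (2025).

7. S.~Saunders, ``Branch-counting in the Everett interpretation of quantum mechanics,'' {\em Proc. R. Soc. A}, {\bf 477}, 20210600 (2021).

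8. A.L.G.~Mandolesi, ``Everettian decoherent histories and causal histories,'' arXiv:1704.01173 (2017).

9. P.~Strasberg and J.~Schindler, ``Shearing off the tree: Emerging branch structure and Born's rule in an equilibrated multiverse,'' arXiv:2310.06755 (2023).

10. P.~Strasberg, J.~Schindler, J.~Wang, and A.~Winter, ``Approximate decoherence, recoherence and records in isolated quantum systems,'' arXiv:2601.19703 (2026).

11. N.~Wiener and A.~Siegel, ``A new form for the statistical postulate of quantum mechanics,'' {\em Phys. Rev.}, {\bf 91}, 1551-1560 (1953).

12. A.L.G.~Mandolesi, ``Quantum fractionalism: The Born rule as a consequence of the complex Pythagorean theorem,'' arXiv:1905.08429 (2019).

13. H.F.~Dowker and J.J.~Halliwell, ``Quantum mechanics of history: The decoherence functional in quantum mechanics,'' {\em Phys. Rev. D}, {\bf 46}, 1580-1609 (1992).

14. M.~Gell-Mann and J.B.~Hartle, ``Classical equations for quantum systems,'' {\em Phys. Rev. D}, {\bf 47}, 3345-3382 (1993).

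15. S.~Boucheron, G.~Lugosi, and P.~Massart, {\em Concentration Inequalities}, chapter 2 (Oxford University Press, Oxford, 2013).

16. E.S.~Meckes, {\em The Random Matrix Theory of the Classical Compact Groups} (Cambridge University Press, Cambridge, 2019).

17. J.~Mallah, ``The many computations interpretation (MCI) of quantum mechanics,'' arXiv:0709.0544 (2007).

18. O.~Nerman, ``On the convergence of supercritical general (C-M-J) branching processes,'' {\em Z. Wahrsch. Verw. Gebiete}, {\bf 57}, 365-395 (1981).

19. S.~Janson, ``Renewal theory in the analysis of tries and strings,'' {\em Theor. Comput. Sci.}, {\bf 416}, 33-54 (2012).

20. W.~Feller, {\em An Introduction to Probability Theory and Its Applications}, volume II, second edition, chapter XI (Wiley, New York, 1971).

21. D.~Wallace, {\em The Emergent Multiverse} (Oxford University Press, Oxford, 2012).

\end{document}
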